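\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\title[Relations among invariants of points on the line]
{The relations among invariants of $n$ points on the line:\\
a short proof over $\mathbb{Z}[1/6]$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\it Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lift}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Let $n \ge 8$ be even. Howard, Millson, Snowden and Vakil proved that, over
$\Z[\tfrac{1}{12!}]$, all relations among the degree one invariants of $n$
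ordered points on $\PP^1$ follow from a single orbit of quadratic binomials. We
give a short proof of this theorem, including the fact that the ideal of
relations is generated by quadrics. It uses Pl\"ucker relations, matchings in
bipartite graphs and the equations for matrices of rank at most two. The proof
works over $\Z[\tfrac16]$, where those authors expected the theorem to hold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a finite set with an even number $n$ of elements, and let
\[
R_L=\bigoplus_{d \ge 0} R_L^{(d)}, \qquad
R_L^{(d)}=H^0\big((\PP^1)^L, \mathscr{O}(d,\ldots,d)\big)^{\SL(2)}
\]
be the ring of invariants of points on the line labeled by $L$. By a theorem of
Kempe \cite{Kempe}, it is generated by $V_L=R_L^{(1)}$. We are interested in
the kernel $I_L$ of $\Sym(V_L) \to R_L$. This ideal contains certain quadrics,
the \emph{simplest binomial relations}, which are recalled in \S\ref{ss:ring}.
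We prove:

\begin{theorem}[Main theorem]
\label{mainthm}
If $n \ge 8$, the simplest binomial relations generate $I_L$ over
$\Z[\tfrac16]$, and hence also over $\Z[\tfrac{1}{12!}]$.
\end{theorem}

Over $\Z[\tfrac{1}{12!}]$ this is the main theorem of Howard, Millson, Snowden
and Vakil in \cite{integral}. Their proof, the only one we know of, has two
parts. In \cite{hmsv2} they show that quadrics generate $I_L$. That argument
uses a toric degeneration, representations of the symmetric group, a computer
calculation, and an induction on $n$ with base cases $n=8$ (see \cite{8pts}),
$10$ and $12$. In \cite{integral} they show that the binomials span the
quadrics, by a second induction on $n$ which rests on a straightening algorithm
for ``quasi-planar'' graphs. They suggest in \cite[\S 1.1]{integral} that
inverting $6$ should be enough, and reduce this to some large computations.

We use none of those results. Our induction is on the degree, and treats all
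$n \ge 8$ alike. The ring $R_L$ is spanned by regular bipartite graphs, and the
linear relations among these come from $3 \times 3$ minors. Such a graph
contains a perfect matching, which lets us lift it to the quotient of
$\Sym(V_L)$ by the binomials. We check that the lift is independent of the
matching and that it respects the minors. In degree at least four both checks
come down to the pigeonhole principle. The main point is in degree three, where
the difference $T$ of two lifts turns out to be alternating in six of the
points; a Pl\"ucker relation involving a seventh then gives $3T=0$.

\subsection{Sources of the ideas}

The graphical language is that of \cite{hmsv1,hmsv2}. Passing to bipartite
graphs and extracting a matching is how Kempe's theorem is proved in
\cite[Thm.~2.3]{hmsv1}; we carry that idea over from generators to relations.
Lemma~\ref{lem:pairs} is a variant of the spanning result of
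\cite[\S 6.3]{hmsv2}, and amounts to the first fundamental theorem for $\SO(4)$.
Identity \eqref{eq:trace} is the classical trace identity for $2 \times 2$
matrices. The cubic $T$ is akin to the generalized Segre cubics of
\cite{hmsv2}, and its symmetry extends the well-known symmetry of the Segre
cubic.

Two other results guided us, although neither enters the proof. One is that the
toric ideal of the Birkhoff polytope is generated in degree at most three
\cite{YOT,DJ}. The other is the description of the syzygies of two-row Specht
ideals \cite{BGS,SY}, which suggests exchanging matchings on only four vertices,
as we do in \S\ref{ss:four}.

\section{Background}

\subsection{Graphs and binomials}
\label{ss:ring}

All coefficients lie in $k=\Z[\tfrac16]$. Give the point $a \in L$ homogeneous
coordinates $x_a,y_a$, and put $[ab]=x_ay_b-x_by_a$. Then $[ba]=-[ab]$, and we
have the \emph{Pl\"ucker relation}
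\begin{equation}
\label{eq:pl}
[ab][cd]-[ad][cb]=[ac][bd].
\end{equation}
Our graphs are directed and have no loops, but may have multiple edges. We use
one symbol for a graph and for the product of the brackets $[ab]$ over its edges
$a \to b$. Thus juxtaposition is the union of edge sets, and reversing an edge
changes the sign. Directions are ignored when we speak of paths, cycles and
subgraphs. A path or cycle is \emph{even} or \emph{odd} according to its number
of \emph{vertices}. A \emph{matching} on a set $K$ is a $1$-regular graph with
vertex set $K$; when no set is named, $K=L$.

By the first fundamental theorem of invariant theory, which holds over $\Z$
\cite{DP}, the module $R_L^{(d)}$ is the span of the $d$-regular graphs on $L$.
The reader may take this as the definition of $R_L$. In particular $V_K$ is the
span of the matchings on $K$. The symmetric group $\fS_L$ acts by relabeling.

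Choose two disjoint four-element subsets of $L$. Let $P,P'$ be matchings on the
first which together form a $4$-cycle, let $Q,Q'$ be such matchings on the
second, and let $E$ be a matching on the other $n-8$ vertices. Writing $\odot$
for the product in $\Sym(V_L)$ and its quotients, the \emph{simplest binomial
relations} are the elements
\begin{equation}
\label{eq:binom}
EPQ \odot EP'Q' - EP'Q \odot EPQ'
\end{equation}
of $I_L$. Two matchings on four vertices which do not form a $4$-cycle agree up
to sign, and for these \eqref{eq:binom} is zero.

\subsection{Bipartite graphs}

We need Hall's marriage theorem and its consequence, K\"onig's theorem: a
$d$-regular bipartite graph is a product of $d$ matchings. The following lemma
supplies the bipartite graphs.

\begin{lemma}
\label{lem:bip}
Split the vertices of a graph $\Gamma$ into two sets of equal total valence.
Then $\Gamma$ is a linear combination of graphs which have the same valences and
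are bipartite for this splitting.
\end{lemma}

\begin{proof}
The two sets contain equally many edges. If $[ac]$ lies inside one and $[bd]$
inside the other, then \eqref{eq:pl} replaces them by edges joining the two sets.
Repeat.
\end{proof}

We also need the standard description of the equations for matrices of rank at
most two; see \cite{DP} or \cite[Thm.~7.2]{BV}. It holds over any commutative
ring $k$.

\begin{theorem}
\label{thm:minors}
Let $X$, $Y$ and $Z$ be matrices of independent variables, of sizes
$m \times m$, $m \times 2$ and $2 \times m$. The kernel of the homomorphism
$k[X] \to k[Y,Z]$ given by $X \mapsto YZ$ is generated by the $3 \times 3$ minors
of $X$.
\end{theorem}

\subsection{Cycles}

Suppose one component of a graph is a cycle and another is a path (resp.\ a
cycle). Applying \eqref{eq:pl} to one edge from each gives two graphs, in both
of which these components have become a single path (resp.\ cycle). We call this
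\emph{splicing}.

To keep track of signs we use words. For a word $w=w_1 \cdots w_l$ in distinct
vertices put
\[
(w)=[w_1w_2][w_2w_3]\cdots[w_lw_1], \qquad w^*=(-1)^l\, w_l \cdots w_1,
\]
and extend both operations linearly. The cycle $(w)$ is unchanged by rotating
$w$, and $(w^*)=(w)$. Splicing two cycles along their last edges gives
\begin{equation}
\label{eq:trace}
(s)(t)=(st)+(st^*).
\end{equation}

\begin{lemma}
\label{lem:pairs}
Let $K$ have even cardinality at least $4$. Then $V_K \otimes V_K$ is spanned by
the tensors $EP \otimes EP'$, where $P$ and $P'$ are matchings on a common
four-element subset of $K$ and $E$ is a matching on its complement.
\end{lemma}

\begin{proof}
Let $\mathscr{Q}$ be the quotient of $V_K \otimes V_K$ by the tensors
$M \otimes M'$ in which the matchings $M$ and $M'$ share an edge. By induction on
$|K|$, it is enough to show that $\mathscr{Q}=0$ when $|K| \ge 6$.

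For a word $w$ of even length $l$ put
\[
(w)_1=[w_1w_2][w_3w_4]\cdots[w_{l-1}w_l] \otimes [w_2w_3][w_4w_5]\cdots[w_lw_1],
\]
and let $(w)_2$ be the same tensor with its factors interchanged. For the rotated
word $w'=w_2 \cdots w_lw_1$ we have $(w)_1=(w')_2$ and $(w)_2=(w')_1$. If $s$ and
$t$ have even length then, for $i=1,2$,
\begin{equation}
\label{eq:trace2}
(s)_i(t)_i=(st)_i+(st^*)_i,
\end{equation}
because the two edges used in \eqref{eq:trace} lie in the same tensor factor.
Every $M \otimes M'$ is, up to sign, a product of tensors $(s)_1$. So
$\mathscr{Q}$ is spanned by the $(w)_1$ with $w$ an ordering of $K$.

We now compute in $\mathscr{Q}$. Taking $t=ab$ in \eqref{eq:trace2} gives
$(sab)_i=-(sba)_i$. By rotation, $(w)_i$ changes sign when any two adjacent
letters are swapped, so permuting the letters multiplies it by the sign of the
permutation. Rotating a word of even length is an odd permutation, and so
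$(w)_2=-(w)_1$. Write $w=st$ with $t$ of length four. Reversing $t$ is an even
permutation, so \eqref{eq:trace2} gives
\[
2(w)_1=(s)_1(t)_1=(s')_2(t')_2=2(s't')_2=2(w)_2=-2(w)_1 .
\]
Since $2$ is invertible, $(w)_1=0$.
\end{proof}

\section{Reduction of Theorem~\ref{mainthm} to Proposition~\ref{prop:main}}
\label{s:red}

Let $n \ge 8$, write $R=R_L$, and let $A$ be the quotient of $\Sym(V_L)$ by the
ideal generated by the simplest binomial relations. The group $\fS_L$ acts on
$A$, and the natural map $\pi \colon A \to R$ is equivariant. We must show that
$\pi$ is bijective. This is clear in degrees $0$ and $1$.

Fix $d \ge 2$, assume that $\pi$ is bijective in degrees less than $d$, and
\emph{identify $A^{(e)}$ with $R^{(e)}$ for $e<d$}. If a $d$-regular graph
$\Gamma$ contains a matching $M$, say $\Gamma=M\Gamma'$, then
$M \odot \Gamma' \in A^{(d)}$ is a preimage of $\Gamma$. Fix also a splitting
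$L=L^+ \amalg L^-$ into halves of size $n/2$.

\begin{proposition}
\label{prop:main}
Under these assumptions the following hold.
\begin{itemize}
\item[(a)] Let $\Gamma=M\Gamma'$ be any $d$-regular graph containing a matching
$M$. Then $\lift{\Gamma}=M \odot \Gamma'$ does not depend on the choice of $M$.
\item[(b)] Let $a_1,a_2,a_3 \in L^+$ and $b_1,b_2,b_3 \in L^-$ be distinct. Let
$\Gamma$ be a graph with all edges going from $L^+$ to $L^-$, such that the graphs
$\Gamma_\sigma=\Gamma\,[a_1b_{\sigma(1)}][a_2b_{\sigma(2)}][a_3b_{\sigma(3)}]$ are
$d$-regular. Then
\[
\sum_{\sigma \in \fS_3} \sgn(\sigma) \lift{\Gamma_\sigma}=0.
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainthm}, given the proposition]
Take variables $t_{ab}$ for $a \in L^+$ and $b \in L^-$. Monomials in them are
bipartite graphs; let $\mathscr{B}$ be the span of the $d$-regular ones. By (a)
and K\"onig's theorem, $\Gamma \mapsto \lift{\Gamma}$ defines a linear map
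$\phi \colon \mathscr{B} \to A^{(d)}$. It is surjective, since $V_L$ is spanned
by bipartite matchings (Lemma~\ref{lem:bip}) and
$\lift{M_1 \cdots M_d}=M_1 \odot \cdots \odot M_d$.

The composite $\pi\phi \colon \mathscr{B} \to R^{(d)}$ is the substitution
$t_{ab} \mapsto x_ay_b-y_ax_b$. It is surjective by Lemma~\ref{lem:bip}. By
Theorem~\ref{thm:minors}, and because minors are homogeneous in each row and
column, its kernel is spanned by the products of a monomial and a $3 \times 3$
minor which lie in $\mathscr{B}$. By (b), $\phi$ kills these. Hence $\pi$ is
bijective in degree $d$, which completes the induction.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}(a)}
\label{s:a}

\noindent
{\it The notation and the inductive hypothesis of \S\ref{s:red} are in force in
this section and the next.}

\subsection{Exchanges on four vertices}
\label{ss:four}

Write two matchings contained in $\Gamma$ as $NP$ and $NP'$, where $N$ consists of
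the edges of $\Gamma$ used by both. Then $P$ and $P'$ are matchings on some
$U \subset L$, and $\Gamma=NPP'H$, where $H$ has valence $d-2$ on $U$ and $d-1$
elsewhere. We must show that
\[
\delta(P,P';N,H)=NP \odot P'H-NP' \odot PH
\]
vanishes for all such data. This expression is linear in each of the polynomials
$P$, $P'$, $N$, $H$, and alternating in $P,P'$. It is therefore zero if
$|U| \le 2$. Moreover
\[
\delta(EP,EP';N,H)=\delta(P,P';EN,EH),
\]
so by Lemma~\ref{lem:pairs} \emph{we may assume that $|U|=4$}. Note also that
\begin{equation}
\label{eq:easy}
\delta=0 \quad \text{if $H$ contains a matching on $L$.}
\end{equation}
Indeed, if $H=MH'$ then the first term of $\delta$ is
$NP \odot M \odot P'H'=M \odot NPP'H'$, and so is the second.

\subsection{Degrees other than three}

If $d=2$, then $N$ and $H$ are both matchings on $L \setminus U$. By
Lemma~\ref{lem:pairs} we may take $N=EQ$ and $H=EQ'$, with $Q,Q'$ matchings on
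four vertices. Then $\delta$ is \eqref{eq:binom}, which is zero in $A$.

If $d \ge 4$, split $L$ into halves, each containing two vertices of $U$. By
Lemma~\ref{lem:bip} we may take $H$ bipartite for this splitting. Adding two
edges on $U$ makes it a $(d-1)$-regular bipartite graph, and thus a product of at
least three matchings. One of them avoids both new edges, and \eqref{eq:easy}
applies.

\subsection{Degree three}
\label{ss:three}

Now $H$ consists of two paths, whose ends are the vertices of $U$, and some
cycles. If one of the paths is even then $\delta=0$. To see this, splice all the
cycles into the other path. That path becomes even as well, because $n$ is even,
and \eqref{eq:easy} applies. So $\delta$ depends only on the class of $H$ modulo
the span of the graphs having an even path. We write $\equiv$ for congruence
modulo this span, which is stable under all permutations of $L$ preserving $U$.

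\medskip\noindent
\emph{Step 1: a normal form for $H$.}
After splicing, we may assume that $H$ consists of two odd paths, say
$1,a,z,\ldots$ and $\ldots,c,2$, where we have named the elements of $U$ as
$1,2,3,4$. Apply
\[
[az][c2]=[a2][cz]+[ac][z2].
\]
The last term gives a graph with the even path $1,a,c,\ldots$, which we discard.
We may thus assume that the two paths are
\[
1,\,a,\,2 \qquad\text{and}\qquad 3,\,q_0,\,p_1,\,q_1,\,\ldots,\,p_r,\,q_r,\,4 .
\]
Here $n=2r+6$, so $r \ge 1$. Put $b=q_0$ and $B=\{a,q_0,\ldots,q_r\}$, and direct
every edge away from $B$. Then $H=[a1][a2][b3]\,EF$, where
\[
E=[q_1p_1]\cdots[q_rp_r], \qquad F=[q_0p_1]\cdots[q_{r-1}p_r]\,[q_r4].
\]

\medskip\noindent
\emph{Step 2: we have $\sigma H \equiv H$ for all
$\sigma \in \fS_U \times \fS_B$.}
By \eqref{eq:pl}, exchanging the heads of two edges $[cz]$ and $[c'z']$ changes
$H$ by an error term, the graph in which these edges are replaced by $[cc'][zz']$.
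In each of the following cases the error term has an even path.
\begin{itemize}
\item Use the edges ending at $z \in \{1,2\}$ and $z' \in \{3,4\}$. The exchange
applies the transposition $(z\;z')$ to $H$. The error term has the path $z,z'$.
\item Use the edges leaving $q_{i-1}$ and $q_i$ which do not end at $p_i$. The
exchange applies $(q_{i-1}\;q_i)$. In the error term, the second path has lost
the three vertices $q_{i-1},p_i,q_i$, which now form a triangle.
\item Use $[a1]$ and $[bp_1]$. The exchange applies $(a\;b)(2\;3)$. The error
term has the path $2,a,b,3$.
\end{itemize}
These permutations generate $\fS_U \times \fS_B$.

\medskip\noindent
\emph{Step 3: symmetry in six points.}
The matchings $[13][24]$ and $[14][23]$ are a basis of $V_U$, so we may take them
for $P$ and $P'$. Apply Lemma~\ref{lem:bip} to $N$ and the sets
$\{a,p_1,\ldots,p_r\}$ and $\{q_0,\ldots,q_r\}$. This lets us assume that $N$
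joins $a$ to some $q_i$. By Step 2 we may replace $H$ by $(q_0\;q_i)H$, so after
renaming we have $N=[ab]N_0$. Put $T=\delta(P,P';N,H)$. It remains to show that
$T=0$.

The transposition $(3\;4)$ swaps $P$ and $P'$, so the determinant of the action
of $\fS_U$ on $V_U$ is the sign character. Together with Step 2 this gives
\begin{equation}
\label{eq:equiv}
\sigma T=\sgn(\sigma|_U)\,\delta(P,P';\sigma N,H)
\qquad (\sigma \in \fS_U \times \fS_B).
\end{equation}
Hence $T$ is negated by $(a\;b)$ and by each transposition of $U$. Next, factor
$P'H$ and $PH$ into matchings:
\begin{equation}
\label{eq:T}
\begin{split}
T={}& [ab][13][24]N_0 \;\odot\; [a2][b3][14]E \;\odot\; [a1][23]F \\
 &- [ab][14][23]N_0 \;\odot\; [a1][b3][24]E \;\odot\; [a2][13]F .
\end{split}
\end{equation}
The transposition $(a\;3)$ takes the first product to
\[
[a1][b3][24]N_0 \;\odot\; [ab][14][23]E \;\odot\; [a2][13]F .
\]
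Since $A^{(2)}=R^{(2)}$, we may interchange $N_0$ and $E$ here, and we get the
second product in \eqref{eq:T}. Thus the involution $(a\;3)$ swaps the two
products, and it too negates $T$. It follows that $\sigma T=\sgn(\sigma)T$ for
every permutation $\sigma$ of $\{1,2,3,4,a,b\}$.

\medskip\noindent
\emph{Step 4: a seventh point.}
Let $W=\{1,2,3,4,a,b,q_1\}$. For $v \in W$ put $T_v=\sgn(\sigma)\,\sigma T$, where
$\sigma \in \fS_W$ is any permutation taking $q_1$ to $v$. This is well defined
by Step 3, and $\tau T_v=\sgn(\tau)T_{\tau v}$ for $\tau \in \fS_W$. Let $\rho$
be the cyclic permutation $(a\;b\;q_1)$. The Pl\"ucker relation for $[ab]$ and
the edge of $N$ at $q_1$ says that $N+\rho N+\rho^2N=0$. By \eqref{eq:equiv},
\[
T_{q_1}+T_a+T_b=T+\rho T+\rho^2T=0 .
\]
Applying $\fS_W$, we find that $T_u+T_v+T_w=0$ for any three distinct elements
$u,v,w$ of $W$. Comparing two triples with two elements in common shows that all
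the $T_v$ equal $T$. So $3T=0$, and $T=0$. \qed

\section{Proof of Proposition~\ref{prop:main}(b)}

By (a), the lift $\lift{\;}$ is defined on all $d$-regular graphs containing a
matching, bipartite or not. It changes sign when an edge is reversed. Since
multiplication by $M$ is a linear map $R^{(d-1)} \to A^{(d)}$, \emph{any linear
relation among graphs containing a common matching $M$ also holds among their
lifts}.

Let $D$ be the sum in (b). As $\sum \sgn(\sigma)\Gamma_\sigma=0$ in $R$, we have
$D=0$ if $\Gamma$ contains a matching. So assume that it does not. Factor
$\Gamma[a_1b_1][a_2b_2][a_3b_3]$ into $d$ matchings. Each must use one of the
three added edges, and therefore $d \le 3$.

\subsection{Degree two}

Here $\Gamma$ consists of even cycles and three paths, whose ends are the $a_i$
and the $b_j$. The paths are not all even, since $\Gamma$ contains no matching.
After renumbering, they are therefore given by words
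\[
u=a_1 \cdots a_2, \qquad v=b_1 \cdots b_2, \qquad w=a_3 \cdots b_3,
\]
with $u$ and $v$ of odd length and $w$ of even length.

All graphs in the computation below are unions of even cycles, and \emph{each
stands for its lift to $A^{(2)}$}. The cycles of $\Gamma$ occur in all of them
and are left out of the notation. Identity \eqref{eq:trace} holds for the lifts
when $s$ and $t$ have even length, because its three graphs then contain a common
matching.

Put $\hat u=u+u^*$. The six ways of closing up the three paths give
\begin{equation}
\label{eq:D2}
\pm D=(\hat u v w)+(\hat u v^* w)-(\hat u v)(w).
\end{equation}
To check the signs, note that the closing edges contribute
$[a_1b_3][a_2b_1][a_3b_2]$ to $(uvw)$ and $[a_1b_2][a_2b_1][a_3b_3]$ to $(uv)(w)$,
and that starring $u$ or $v$ interchanges its two ends and introduces a minus sign.

Let $x$ be a vertex of $v$ or $w$, and let $s$ be any ordering of the other
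vertices of these two paths. Then $s$ and $ux$ have even length, so
\[
(s)(ux)=(sux)-(sxu^*), \qquad (s)(u^*x)=(su^*x)-(sxu).
\]
The left sides are negatives of each other, as one sees by reversing the edges of
the cycle $(ux)$. Adding, we get $(\hat u x s)=(\hat u s x)$. Thus the word which
follows $\hat u$ may be rotated at will. Reversing the whole cycle and then
rotating in this way, we obtain
\[
(\hat u v^* w)=(w^* v \hat u)=(\hat u w^* v)=(\hat u v w^*).
\]
The right side of \eqref{eq:D2} is now
$(\hat u v w)+(\hat u v w^*)-(\hat u v)(w)$, which is zero by \eqref{eq:trace}.

\subsection{Degree three}

By Hall's theorem there is a set $X^+ \subset L^+$ whose set of neighbors $X^-$ in
$\Gamma$ satisfies $|X^-|<|X^+|$. Every edge meeting $X^+$ meets $X^-$, so
\[
3|X^+|-\#\{i : a_i \in X^+\} \;\le\; 3|X^-|-\#\{j : b_j \in X^-\}.
\]
This is possible only if equality holds and $X=X^+ \cup X^-$ contains every $a_i$
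and no $b_j$. In particular, no edge of $\Gamma$ joins $X$ to $Y=L \setminus X$.

Each of the three matchings in our factorization uses exactly one added edge.
They therefore have the form $F_i[a_ib_i]G_i$, with $F_i$ a matching on
$X \setminus \{a_i\}$ and $G_i$ a matching on $Y \setminus \{b_i\}$. Hence $D$ is
the determinant, computed in $A$, of the $3 \times 3$ matrix with entries
\[
m_{ij}=F_i[a_ib_j]G_j \in V_L .
\]
Its cofactors lie in $A^{(2)}=R^{(2)}$. By \eqref{eq:pl} the $(i,j)$ cofactor is
$\Phi_i\Psi_j$, where, with indices modulo $3$,
\[
\Phi_i=F_{i+1}F_{i+2}[a_{i+1}a_{i+2}], \qquad
\Psi_j=G_{j+1}G_{j+2}[b_{j+1}b_{j+2}].
\]
Expansion along the third column gives $D=\lambda(\Psi_3)$, where
\[
\lambda(\Psi)=\sum_{i=1}^3 m_{i3} \odot \Phi_i\Psi
\]
is a linear function on the span of the $2$-regular graphs on $Y$.

We show that $\lambda=0$. By splicing, it is enough to consider a single cycle
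$\Psi$ through all of $Y$. Put $b_1'=b_3$ and let $b_2'$ be a neighbor of $b_3$ in
$\Psi$. Since $|Y|$ is odd, taking the remaining edges alternately gives
$\Psi=\pm G_1'G_2'[b_1'b_2']$, with $G_j'$ a matching on $Y \setminus \{b_j'\}$.
Form a new matrix by using $(b_j',G_j')$ in place of $(b_j,G_j)$ for $j=1,2$. The
formula for the cofactors still applies, so its determinant is
$\pm\lambda(\Psi)$. But the cofactors of its second column contain the factor
$[b_3b_1']=0$. Hence $\lambda(\Psi)=0$. This proves
Proposition~\ref{prop:main}, and with it Theorem~\ref{mainthm}. \qed

\begin{remark}
We divided by $2$ only in Lemma~\ref{lem:pairs}, and by $3$ only at the end of
\S\ref{ss:three}. In particular, the simplest binomial relations span the
quadratic relations already over $\Z[\tfrac12]$. Theorem~\ref{mainthm} fails if
$3$ is not inverted, since for $n=8$ a cubic generator is then needed
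\cite[Thm.~1.2]{8pts}. We do not address whether $2$ must be inverted.
\end{remark}

\begin{thebibliography}{HMSV4}

\bibitem[BGS]{BGS}
C.~Berkesch Zamaere, S.~Griffeth and S.~Sam, \emph{Jack polynomials as fractional
quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal},
Comm. Math. Phys. \textbf{330} (2014), 415--434.

\bibitem[BV]{BV}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327,
Springer, 1988.

\bibitem[DP]{DP}
C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant
theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DJ]{DJ}
M.~Domokos and D.~Jo\'o, \emph{On the equations and classification of toric quiver
varieties}, arXiv:1402.5096.

\bibitem[HMSV1]{hmsv1}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The equations for the moduli
space of $n$ points on the line}, Duke Math. J. \textbf{146} (2009), 175--226.

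\bibitem[HMSV2]{hmsv2}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ideal of relations for
the ring of invariants of $n$ points on the line}, J. Eur. Math. Soc. \textbf{14}
(2012), 1--60; arXiv:0909.3230.

\bibitem[HMSV3]{integral}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ideal of relations for
the ring of invariants of $n$ points on the line: integrality results},
arXiv:0909.3242.

\bibitem[HMSV4]{8pts}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ring of projective
invariants of eight points on the line via representation theory},
arXiv:0809.1233.

\bibitem[K]{Kempe}
A.~B.~Kempe, \emph{On regular difference terms}, Proc. London Math. Soc.
\textbf{25} (1894), 343--359.

\bibitem[SY]{SY}
K.~Shibata and K.~Yanagawa, \emph{Elementary construction of the minimal free
resolution of the Specht ideal of shape $(n-d,d)$}, arXiv:2206.02701.

\bibitem[YOT]{YOT}
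T.~Yamaguchi, M.~Ogawa and A.~Takemura, \emph{Markov degree of the Birkhoff
model}, J. Algebraic Combin. \textbf{40} (2014), 293--311.

\end{thebibliography}

\end{document}
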